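\documentclass[11pt,leqno]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\pr}{pr}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bg}{\mathbf g}
\newcommand{\Prune}{\textsc{Prune}}

\title{A short proof of polynomial loss for near-unanimity CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A robust algorithm for a constraint satisfaction problem (CSP) receives an
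instance in which all but an $\eps$-fraction of the constraints can be
satisfied, and satisfies all but a $g(\eps)$-fraction, where the loss $g(\eps)$
tends to zero with $\eps$. Dalmau, Kozik, Krokhin, Makarychev, Makarychev and
Opr\v{s}al proved that a constraint language of maximum arity $r$ on a domain
$D$ admits loss $O(\eps^{1/k})$, $k=6|D|^r+7$, if it has a near-unanimity
polymorphism, and loss $O(\sqrt\eps)$ if it is preserved by the dual
discriminator.

We give a short, elementary proof of both statements, with $k=5|D|$ for every
arity. Both algorithms use a Gaussian perturbation of the weights that the
standard semidefinite relaxation gives to the values of each variable. The only
results used without proof are the polynomial-time algorithms for semidefinite
programming and for satisfiable near-unanimity instances.
\end{abstract}

\section{Introduction}

In a constraint satisfaction problem (CSP) one has to give values from a finite
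domain $D$ to a set of variables so that specified tuples of variables fall into
specified relations. Fixing the set $\Gamma$ of available relations, the
\emph{constraint language}, gives the problem $\CSP(\Gamma)$. Its algorithmic
behaviour is largely governed by the operations that preserve these relations,
the \emph{polymorphisms} of $\Gamma$.

This paper is about instances that can be made satisfiable by discarding an
$\eps$-fraction of the constraints. An algorithm is \emph{robust} if on such
instances it violates only a $g(\eps)$-fraction, where the \emph{loss} $g(\eps)$
tends to zero with $\eps$. The loss is \emph{polynomial} if it is
$O(\eps^{1/k})$ for some $k$.

\subsection*{Related Work}

Robust algorithms were introduced by Zwick~\cite{Zwick}. Charikar, Makarychev
and Makarychev obtained loss $O(\sqrt\eps)$ for \textsc{Unique Games} on a fixed
domain~\cite{CMM06} and for \textsc{2-Sat}~\cite{CMM09}. Barto and
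Kozik~\cite{BK16} found robust algorithms for all languages of bounded width.
Under the Unique Games Conjecture their loss cannot always be made polynomial,
as \textsc{Horn 3-Sat} shows~\cite{GZ}, and Dalmau and Krokhin~\cite{DK13} asked
when it can.

Dalmau, Kozik, Krokhin, Makarychev, Makarychev and Opr\v{s}al~\cite{Source}
proved that a near-unanimity (NU) polymorphism gives polynomial loss, and that
the dual discriminator gives loss $O(\sqrt\eps)$. We know of no other proof of
either statement. For the first, they use a semidefinite program (SDP) to remove
constraints until a consistency condition holds. They then show that the
condition implies satisfiability, using several auxiliary instances, universal
covering trees, and two substantial theorems of Kozik~\cite{Kozik} on
$pq$-consistent instances. For the second, they split the variables into three
classes, repair the SDP solution on one class by hyperplane rounding, and call
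the algorithms of~\cite{CMM06,CMM09}.

The rounding of~\cite{CMM09} adds Gaussian noise to the SDP weights. It has
since been applied to Boolean promise CSPs with majority
polymorphisms~\cite{BGS,BCGPZ} and to Boolean constraints of unbounded
arity~\cite{PEM}. On larger domains, Brakensiek, Ciardo, Guruswami, Potechin and
\v{Z}ivn\'y~\cite{BCGPZ} obtain from it the loss $O(\sqrt\eps\log(1/\eps))$ for
templates with plurality polymorphisms.

\subsection*{Our Contribution}

We reprove the theorem of~\cite{Source}, with an exponent that is better and
does not depend on the arities of the relations. The proof is simpler in three
places.
\begin{enumerate}
\item \emph{Satisfiability.} We take a minimal family of absorbing lists and
show directly, looking at one variable at a time, that its lists are singletons
(Lemma~\ref{lem:minimal}). This argument of about a page, with a short
induction, replaces both of Kozik's theorems, the auxiliary instances and the
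covering trees.
\item \emph{Removing constraints.} One procedure, run with two choices of
parameters, replaces the six removal steps of~\cite{Source}. It produces an
integer potential on sets of values that never decreases along a path.
\item \emph{The dual discriminator.} Each variable takes its value of largest
perturbed weight. The analysis rests on the same inequality as the removal
procedure (Lemma~\ref{lem:key}) and calls no other approximation algorithm.
\end{enumerate}

Several ingredients are borrowed. The plan of removing constraints and solving
the rest exactly is from~\cite{BK16,KOTYZ}. From~\cite{Source} we keep the
nested sets of heavy values, the induction on levels, trees with few leaves and
randomly shifted grids. That paper in turn builds on~\cite{DK08,BKW}, and our
condition (PQ) is a form of the one in~\cite{Kozik}. Absorption, sink components
of the propagation digraph, and restricting a tree one vertex at a time are
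techniques of Barto, Kozik and Willard~\cite{BK14,BKW,Kozik}. Brady's
notes~\cite{Brady} explain them, and also use SDP vectors to order sets of
values. The perturbation is that of~\cite{CMM09}, and our second algorithm is a
plurality rounding of the kind studied in~\cite{BCGPZ}. In the Boolean
case,~\cite{PEM} also analyses this rounding by completing a square and bounding
the probability of a short interval.

\subsubsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:main} states the
theorem, and Section~\ref{sec:sdp} introduces the SDP and the perturbed weights.
The two algorithms are given in Sections~\ref{sec:over1} and~\ref{sec:over2},
and analysed in Sections~\ref{sec:sat}--\ref{sec:full2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{CSPs}

Fix a finite set $D$ of size $d$ and a finite set $\Gamma$ of relations on $D$,
of maximum arity $r$. Constants in $O$-notation depend only on $\Gamma$. An
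instance $\I$ of $\CSP(\Gamma)$ has a set $V$ of variables and constraints
$C=((x_1,\dots,x_m),R)$ with $x_i\in V$ and $R\in\Gamma$. The constraints have
positive rational weights $w_C$ with sum $1$. An assignment $s\colon V\to D$
\emph{violates} $C$ if $(s(x_1),\dots,s(x_m))\notin R$, and $\I$ is
\emph{$(1-\eps)$-satisfiable} if some assignment violates weight at most $\eps$.
A randomized algorithm has \emph{loss} $g$ if on every such instance, without
knowing $\eps$, it violates expected weight at most $g(\eps)$.

We also use \emph{binary instances}. Here each variable $x$ has its own domain
$D_x$, and the constraints are $((x,y),R)$ with $R\subseteq D_x\times D_y$,
possibly with $x=y$. For a set $A$ and binary relations $P,Q$, put
$A+P=\{b:(a,b)\in P\text{ for some }a\in A\}$, and let $PQ$ be the composition,
so that $A+PQ=(A+P)+Q$. The equality relation on $A$ is $\Delta_A$. For a set
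$Z$ of tuples, $\pr_uZ=\{z(u):z\in Z\}$ and
$\pr_{u,v}Z=\{(z(u),z(v)):z\in Z\}$.

\subsection{Algebra}

An operation $f\colon D^{n+1}\to D$, $n\ge2$, is a \emph{near-unanimity} (NU)
operation if it returns $a$ whenever at least $n$ of its arguments equal $a$.
The \emph{dual discriminator} is the ternary NU operation that returns its first
argument when the three arguments are distinct. We apply $f$ to tuples
coordinatewise, which makes it an NU operation on every power of $D$. A set of
elements or tuples is \emph{closed} if $f$ preserves it, and $f$ is a
\emph{polymorphism} of $\Gamma$ if all relations of $\Gamma$ are closed.

\begin{theorem}[\cite{FV,JCC}]\label{thm:exact}
If $\Gamma$ has an NU polymorphism, then in polynomial time one can decide
whether an instance of $\CSP(\Gamma)$ is satisfiable and, if so, find a
solution.
\end{theorem}

In the rest of this section $f$ is an NU operation of arity $n+1$.

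\begin{lemma}[Baker and Pixley~\cite{BP}]\label{lem:BP}
Let $Z$ be a closed set of tuples, and consider finitely many conditions of the
form $z(u)=a$. If every set of at most $n$ of them is met by a member of $Z$,
then some member of $Z$ meets them all.
\end{lemma}

\begin{proof}
Use induction on the number of conditions. If there are more than $n$, take for
each $i\le n+1$ a tuple $z_i\in Z$ that meets all but possibly the $i$th. Then
$f(z_1,\dots,z_{n+1})$ meets them all.
\end{proof}

For closed sets $Z'\subseteq Z$, we say that $Z'$ \emph{absorbs} $Z$, and write
$Z'\lhd Z$, if the value of $f$ is in $Z'$ whenever one argument is in $Z$ and
the other $n$ are in $Z'$. The following facts are immediate from the
definition.
\begin{itemize}
\item[(A1)] $Z$ and its one-element subsets absorb $Z$. An intersection of sets
that absorb $Z$ absorbs $Z$.
\item[(A2)] If $Z'\lhd Z$, then each projection of $Z'$ absorbs the same
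projection of $Z$. If also $\pr_uZ\subseteq E$ and $A\lhd E$, then
$\{z\in Z':z(u)\in A\}\lhd Z$.
\item[(A3)] If $A\lhd E$, $P\lhd\hat P$ and $Q\lhd\hat Q$, then
$(A+P)\lhd(E+\hat P)$ and $PQ\lhd\hat P\hat Q$.
\end{itemize}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
For a finite constraint language $\Gamma$ on $D$, there is a randomized
polynomial-time algorithm for $\CSP(\Gamma)$ with loss
\begin{enumerate}
\item[(1)] $O(\eps^{1/k})$, where $k=5|D|$, if $\Gamma$ has an NU polymorphism;
\item[(2)] $O(\sqrt\eps)$, if the dual discriminator is a polymorphism of
$\Gamma$.
\end{enumerate}
\end{theorem}

Theorem~2 of~\cite{Source} is this statement with $k=6|D|^r+7$ in general and
$k=6|D|+7$ for binary languages. Both values exceed $5|D|$, so it follows from
Theorem~\ref{thm:main}.

\section{SDP relaxation}\label{sec:sdp}

The standard relaxation of a binary instance $\J$ has a unit vector $\bv_0$ and
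a vector $\bx_a$ for each variable $x$ and each $a\in D_x$, subject to
\[
 \bx_a\cdot\by_b\ge0,\qquad \bx_a\cdot\bx_{a'}=0\quad(a\ne a'),\qquad
 \sum_{a\in D_x}\bx_a=\bv_0 .
\]
It minimizes $\sum_Cw_C\loss(C)$, where
$\loss(C)=\sum_{(a,b)\notin R}\bx_a\cdot\by_b$ for $C=((x,y),R)$. If $\J$ is
$(1-\eps)$-satisfiable, the minimum is at most $\eps$.

For $A\subseteq D_x$ let $\bar A=D_x\setminus A$, $\bx_A=\sum_{a\in A}\bx_a$ and
$\mu_x(A)=\|\bx_A\|^2=\bv_0\cdot\bx_A$. Then $\mu_x$ is a probability measure on
$D_x$, and the numbers $\bx_a\cdot\by_b$ form a probability distribution with
marginals $\mu_x$ and $\mu_y$.

An SDP can be solved to additive error $\delta$ in time polynomial in its size
and $\log(1/\delta)$~\cite{VB}. As in~\cite{Source}, we treat arithmetic with
the resulting vectors, and sampling from continuous distributions, as exact.

\paragraph{Preprocessing.}
Both algorithms begin as follows. Let $\I$ be the $(1-\eps)$-satisfiable input
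and $w_{\min}$ its least weight. If $\I$ is satisfiable, return a solution by
Theorem~\ref{thm:exact}. Otherwise $\eps\ge w_{\min}$. Translate $\I$ into a
$(1-\eps)$-satisfiable binary instance $\J$, as described in
Section~\ref{sec:over1} or~\ref{sec:over2}, and solve its SDP to within
$w_{\min}$. Let $\alpha$ be the larger of $w_{\min}$ and the value obtained.
Then
\[
 \sum_Cw_C\loss(C)\le\alpha\qquad\text{and}\qquad0<\alpha\le\min(1,2\eps).
\]

\paragraph{Perturbed weights.}
Given $\eta\ge0$ and a standard Gaussian vector $\bg$, put
\begin{equation}\label{eq:phi}
 \phi_x(A)=\mu_x(A)+\eta\,\bg\cdot\bx_A .
\end{equation}
If, according to the SDP, $x\in A$ almost implies $y\in B$, then $\phi_x(A)$ can
hardly exceed $\phi_y(B)$. The next lemma shows that the error is of order
$\eta^2$, although the noise is of order $\eta$.

\begin{lemma}\label{lem:key}
For $A\subseteq D_x$ and $B\subseteq D_y$,
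\[
 \phi_x(A)-\phi_y(B)\le2\,\bx_A\cdot\by_{\bar B}+\eta^2G^2,
\]
where $G$ is the inner product of $\bg$ with a fixed unit vector.
\end{lemma}

\begin{proof}
Let $\bw=\bx_A-\by_B$ and write $\bg\cdot\bw=\|\bw\|G$. From
$\bx_A\cdot\by_B=\mu_x(A)-\bx_A\cdot\by_{\bar B}$ we get
$\|\bw\|^2=\mu_y(B)-\mu_x(A)+2\,\bx_A\cdot\by_{\bar B}$. Hence
\[
 \phi_x(A)-\phi_y(B)=2\,\bx_A\cdot\by_{\bar B}-\|\bw\|^2+\eta\|\bw\|G,
\]
and $\eta\|\bw\|G\le\|\bw\|^2+\eta^2G^2$.
\end{proof}

\section{Overview of the proof of Theorem~\ref{thm:main}(1)}\label{sec:over1}

Let $f$ be an NU polymorphism of $\Gamma$ of arity $n+1$. By adding dummy
arguments we may assume that $n\ge r$.

The binary instance $\J$ has the variables of $V$, with domain $D$. For each
constraint $C=((x_1,\dots,x_m),R)$ of $\I$ it also has a variable $z_C$ with
domain $D^m$ and the constraints
\[
 \bigl((z_C,x_i),\ \{(\mathbf a,a_i):\mathbf a\in R\}\bigr),\qquad i=1,\dots,m,
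\]
each of weight $w_C/m$. This instance is $(1-\eps)$-satisfiable, its relations
are closed, and its domains have size at most $N=d^r$. A \emph{subinstance} of
$\J$ has the same variables and some of the constraints.

\subsection{Patterns and realizations}

The only patterns we need are trees. A \emph{tree} in a binary instance is a
finite non-empty tree with vertices labelled by variables and edges labelled by
constraints. A vertex labelled $x$ is an \emph{$x$-vertex}, and an edge labelled
$((x,y),R)$ is directed from an $x$-vertex to a $y$-vertex. Labels may repeat. A
tree is \emph{small} if it has at most $n$ leaves.

A \emph{path from $x$ to $y$} is a tree that is a path, read from an $x$-vertex
at one end to a $y$-vertex at the other. Its edges may point either way, and it
may have none. We write $p+q$ for the concatenation of two paths and $jp$ for
that of $j$ copies of $p$.

Let $S=(S_x)$ be a family of sets $S_x\subseteq D_x$. An \emph{$S$-realization}
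of a tree gives each $x$-vertex a value in $S_x$ so that the constraint on every
edge holds. Vertices with the same label may get different values. The
realization \emph{agrees} with a partial assignment $s$ if every $x$-vertex with
$s(x)$ defined gets the value $s(x)$. For a path $p$, let $A+_Sp$ be the set of
last values of those $S$-realizations of $p$ whose first value is in $A$.

\subsection{The consistency notion}

Suppose that every variable $x$ of $\J$ has a chain of non-empty sets
\[
 H_x^1\subseteq M_x^1\subseteq H_x^2\subseteq\dots\subseteq M_x^d\subseteq
 H_x^{d+1}\subseteq D_x .
\]
If $x\in V$, then $|D_x|=d$, so $H_x^\ell=M_x^\ell=H_x^{\ell+1}$ for some
$\ell\le d$. The least such $\ell$ is the \emph{level} of $x$. The variables
$z_C$ are given no level, and this is why $r$ does not appear in the exponent.

A subinstance of $\J$ is \emph{layered} if there are such chains for which its
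trees and paths satisfy the following conditions for every $\ell\le d$.
\begin{description}
\item[(T)] If $v$ is an $x$-vertex of a small tree and $a\in M_x^\ell$, then
some $H^{\ell+1}$-realization of the tree gives $v$ the value $a$.
\item[(PQ)] If $x$ has level $\ell$, $a\in M_x^\ell$, and $p,q$ are paths from
$x$ to $x$, then $a\in\{a\}+_{M^\ell}(j(p+q)+p)$ for all sufficiently large $j$.
\end{description}

\begin{theorem}\label{thm:sat}
For every layered subinstance $\J'$ of $\J$ there is an assignment
$s\colon V\to D$ such that each small tree in $\J'$ has a realization that
agrees with~$s$.
\end{theorem}

\subsection{The algorithm}

After the preprocessing, put $\sigma=\alpha^{1/(5d)}$,
$\tau_\ell=\sigma^{5(\ell-1)}/N$, and
\[
 H_x^\ell=\{a:\mu_x(a)\ge\tau_\ell\},\qquad
 M_x^\ell=\{a:\mu_x(a)\ge\sigma^4\tau_\ell\}.
\]
These sets form chains as above. They are non-empty because $\tau_1=1/N$.

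\paragraph{Procedure $\Prune(\tau,\eta,\gamma)$.}
Let $S_x=\{a:\mu_x(a)\ge\tau\}$. Choose $\bg$ and, independently, a uniform
$\theta\in[0,1)$. With $\phi$ as in~\eqref{eq:phi}, define the \emph{potential}
\[
 \Phi_x(A)=\lfloor\phi_x(A)/\gamma+\theta\rfloor .
\]
Each constraint gives two one-edge paths. Remove the constraint if for one of
them, say $e$ from $x$ to $y$, there are $A\subseteq D_x$ and $B\subseteq D_y$
with $A+_Se\subseteq B$ and $\Phi_x(A)>\Phi_y(B)$.

\medskip
By induction on length, every path $p$ from $x$ to $y$ that has at least one
edge and uses only remaining constraints satisfies
\begin{equation}\label{eq:mono}
 A+_Sp\subseteq B\quad\Longrightarrow\quad\Phi_x(A)\le\Phi_y(B).
\end{equation}
The algorithm has three steps.

\smallskip\noindent\textbf{Step 1.}\quad
For $\ell=1,\dots,d$, run
$\Prune(\sigma^5\tau_\ell,\ 0,\ \sigma^4\tau_\ell/(2n))$. Here $S=H^{\ell+1}$.

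\smallskip\noindent\textbf{Step 2.}\quad
For $\ell=1,\dots,d$, run
$\Prune(\sigma^4\tau_\ell,\ \sigma^2\sqrt{\tau_\ell},\ \sigma^3\tau_\ell)$. Here
$S=M^\ell$. If $x$ has level $\ell$ and two distinct subsets of $M_x^\ell$ get
the same potential in this call, also remove all constraints on $x$.

\smallskip\noindent\textbf{Step 3.}\quad
Let $\J'$ be what remains of $\J$. Let $\I'$ consist of the constraints $C$ of
$\I$ such that no constraint on $z_C$ was removed. Return a solution of $\I'$,
found by Theorem~\ref{thm:exact}.

\medskip
The domains have constant size, so the running time is polynomial. The following
two propositions are proved in Section~\ref{sec:full1}.

\begin{proposition}\label{prop:weight}
The constraints removed from $\J$ have expected weight $O(\sigma)$.
\end{proposition}

\begin{proposition}\label{prop:layered}
The subinstance $\J'$ is layered.
\end{proposition}

Together with Theorem~\ref{thm:sat}, they imply Theorem~\ref{thm:main}(1). Let
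$s$ be given by Theorem~\ref{thm:sat}. For $C$ in $\I'$, the constraints on
$z_C$ form a star in $\J'$, which is small because $n\ge r$. A realization of
this star that agrees with $s$ shows that $s$ satisfies $C$. So $\I'$ is
satisfiable and Step~3 succeeds. The constraints of $\I$ outside $\I'$ weigh at
most $r$ times as much as those removed from $\J$, so the loss is
$O(\sigma)=O(\eps^{1/(5d)})$.

\section{Overview of the proof of Theorem~\ref{thm:main}(2)}\label{sec:over2}

Here $f$ is the dual discriminator and $\J$ has the variables $V$ with domain
$D$. Replace each constraint $C=((x_1,\dots,x_m),R)$ by the $m^2$ constraints
$((x_i,x_j),\pr_{i,j}R)$, each of weight $w_C/m^2$. Their relations are closed.
By Lemma~\ref{lem:BP} with $n=2$, an assignment satisfies $C$ exactly when it
satisfies all of them. Hence $\J$ is $(1-\eps)$-satisfiable, and every
assignment violates at most $r^2$ times as much weight in $\I$ as in $\J$.

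\paragraph{The algorithm.}
After the preprocessing, put $\eta=\sqrt\alpha$, choose $\bg$, and let $s(x)$ be
a value $a$ that maximizes $\phi_x(a)$.

\begin{proposition}\label{prop:dd}
The assignment $s$ violates a constraint $C$ of $\J$ with probability
$O(\eta+\loss(C)/\eta)$.
\end{proposition}

Summing over the constraints gives the loss
$O(\eta+\alpha/\eta)=O(\sqrt\eps)$, which is Theorem~\ref{thm:main}(2). The
proposition is proved in Section~\ref{sec:full2}. The reason it holds is that,
apart from unlikely cases, a violation forces two perturbed weights at one
variable to be within about $\loss(C)+\eta^2$ of each other, while their
difference has standard deviation of order $\eta$.

\section{Proof of Theorem~\ref{thm:sat}}\label{sec:sat}

All trees in this section are in $\J'$, and $f$ is the NU operation fixed in
Section~\ref{sec:over1}.

\subsection{Trees of a given level}

We may assume that all the sets $H_x^\ell$ and $M_x^\ell$ are closed. Indeed,
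replace each by its closure under $f$, and keep the old levels. Once the tree,
or the paths and a large $j$, are fixed, (T) and (PQ) say that every
$a\in M_x^\ell$ is the value of certain specified vertices in some realization.
The realizations now form a closed set, and hence so do the elements $a$ with
this property. So both conditions persist.

Cut a tree at all vertices whose label has level $\ell$, keeping a copy of the
cut vertex in each piece that contains an edge at it. Call the tree an
\emph{$\ell$-tree} if all pieces are small. Small trees are $\ell$-trees, and so
are subtrees of $\ell$-trees. If $x$ has level $\ell$, then gluing two
$\ell$-trees at an $x$-vertex gives an $\ell$-tree.

\begin{lemma}\label{lem:extend}
Every $M^\ell$-realization of a subtree of an $\ell$-tree $t$ extends to an
$H^{\ell+1}$-realization of $t$.
\end{lemma}

\begin{proof}
The rest of $t$ consists of $\ell$-trees that each meet the subtree in one
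vertex, so we may assume that the subtree is a single vertex $v$. Realize the
pieces of $t$ one by one using (T), moving away from $v$. Each piece is entered
at $v$ or at a $y$-vertex with $y$ of level $\ell$. In the latter case
$H_y^{\ell+1}=M_y^\ell$, so (T) applies in both cases.
\end{proof}

\subsection{Minimal lists}

We need one more property of absorption.

\begin{lemma}\label{lem:walk}
Let $W\lhd\hat W$ be binary relations, and let $A,B$ be closed sets with $A+W=A$
and $B+W=B$. If $B\subseteq A+\hat W$, then $B\subseteq A$.
\end{lemma}

\begin{proof}
We show by induction on $i$ that $f(c_1,\dots,c_{n+1})\in A$ whenever
$c_1,\dots,c_i\in B$ and $c_{i+1},\dots,c_{n+1}\in A$. This holds for $i=0$ as
$A$ is closed. For $i\ge1$, choose $c_i'\in A$ with $(c_i',c_i)\in\hat W$. For
$h\ne i$, choose $c_h'$ with $(c_h',c_h)\in W$, taking $c_h'\in B$ if $h<i$ and
$c_h'\in A$ if $h>i$. Then $f(c')\in A$ by induction and $(f(c'),f(c))\in W$ by
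absorption, so $f(c)\in A+W=A$. The case $i=n+1$ gives $b=f(b,\dots,b)\in A$ for
every $b\in B$.
\end{proof}

Fix $\ell$. A family $L=(L_y)$ of \emph{lists} is \emph{good} if
$L_y\lhd H_y^{\ell+1}$ for every variable $y$, and every $\ell$-tree has an
$L$-realization. One-vertex trees show that good lists are non-empty. Write
$Z(t)$ for the set of $H^{\ell+1}$-realizations of $t$, and $Z_L(t)$ for the set
of its $L$-realizations. If $L$ is good, then $Z_L(t)\lhd Z(t)$ by (A2).

\begin{lemma}\label{lem:minimal}
If $L$ is a good family that is minimal under inclusion, then $|L_x|=1$ for
every $x$ of level $\ell$.
\end{lemma}

\begin{proof}
Put $E=M_x^\ell=H_x^{\ell+1}$ and $B=L_x$, and suppose that $|B|\ge2$. Call
$A\subseteq B$ \emph{sufficient} if every $\ell$-tree has an $L$-realization in
which all $x$-vertices get values in $A$. By minimality,
\begin{equation}\label{eq:min}
 \text{the only sufficient set that absorbs $E$ is $B$.}
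\end{equation}

\begin{claim}\label{cl:proj}
If $v$ is an $x$-vertex of an $\ell$-tree $t$, then $\pr_vZ(t)=E$ and
$\pr_vZ_L(t)=B$.
\end{claim}

The first equality follows from Lemma~\ref{lem:extend}. Hence $\pr_vZ_L(t)$
absorbs $E$. It is also sufficient: given an $\ell$-tree, glue a copy of $t$ at
$v$ to each of its $x$-vertices, and take an $L$-realization of the result.
Now~\eqref{eq:min} proves the claim.

\medskip
A \emph{tree relation} is a relation $\pr_{u,v}Z(t)$, where $u,v$ are
$x$-vertices, possibly equal, of an $\ell$-tree $t$. Tree relations include
$\Delta_E$, and by gluing they are closed under composition. By
Lemma~\ref{lem:extend}, $\pr_{u,v}Z(t)$ contains the pair of end values of every
$M^\ell$-realization of the path from $u$ to $v$. So (PQ) gives, for any tree
relations $\hat P$ and $\hat Q$,
\begin{equation}\label{eq:pq}
 \Delta_E\subseteq(\hat Q\hat P)^j\hat Q\qquad\text{for all large }j.
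\end{equation}

A \emph{move} is a relation $P\subseteq B^2$ that has both projections equal to
$B$ and absorbs some tree relation. For example, $\Delta_B$ is a move. Consider
the non-empty proper subsets of $B$ that absorb $E$. They include the singletons
in $B$. If $A$ is such a set and $P$ is a move, then by (A3) the set $A+P$ is
either $B$ or again such a set, and in the latter case we draw an arc from $A$
to $A+P$. Let $\K$ be a strongly connected component of this digraph that no arc
leaves. Fix $A_0\in\K$, and let $U$ be the union of the members of $\K$.

\begin{claim}\label{cl:union}
The set $U$ is sufficient.
\end{claim}

Let $t$ be an $\ell$-tree. Choose a minimal non-empty set $Z\subseteq Z_L(t)$
such that $Z\lhd Z(t)$ and, for each $x$-vertex $v$, the set $\pr_vZ$ equals $B$
or lies in $U$. There is one, since $Z_L(t)$ qualifies by Claim~\ref{cl:proj}.
Suppose that $\pr_uZ=B$ for some $x$-vertex $u$, and let
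$Z'=\{z\in Z:z(u)\in A_0\}$. This is a non-empty proper subset of $Z$, and it
absorbs $Z(t)$. Let $v$ be an $x$-vertex. If $\pr_vZ\subseteq U$, then
$\pr_vZ'\subseteq U$. If $\pr_vZ=B$, then $\pr_{u,v}Z$ is a move, so
$\pr_vZ'=A_0+\pr_{u,v}Z$ equals $B$ or belongs to $\K$. Thus $Z'$ contradicts
the minimality of $Z$. So $\pr_uZ\subseteq U$ for every $x$-vertex $u$, which
proves the claim.

\medskip
Take a closed walk $A_0,A_1,\dots,A_m=A_0$, $m\ge1$, through all members of
$\K$. Write $A_i=A_{i-1}+P_i$, where the move $P_i$ absorbs the tree relation
$\hat P_i$. Put $W=P_1\cdots P_m$ and $\hat W=\hat P_1\cdots\hat P_m$. For
$1\le i\le m$, apply~\eqref{eq:pq} to $\hat P=\hat P_1\cdots\hat P_i$ and
$\hat Q=\hat P_{i+1}\cdots\hat P_m$, where an empty product is $\Delta_E$. For
all large $j$ this gives
\[
 A_i\subseteq A_0+\hat P\subseteq A_0+\hat P(\hat Q\hat P)^{j-1}\hat Q
 =A_0+\hat W^j .
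\]
Fix a $j$ that works for every $i$. The set $B\cap(A_0+\hat W^j)$ contains $U$,
so it is sufficient by Claim~\ref{cl:union}. It absorbs $E$ by (A1) and (A3).
Hence $B\subseteq A_0+\hat W^j$ by~\eqref{eq:min}. But $W^j\lhd\hat W^j$,
$A_0+W^j=A_0$ and $B+W^j=B$, so Lemma~\ref{lem:walk} gives $B\subseteq A_0$.
This is a contradiction.
\end{proof}

\subsection{Finishing the proof}

For $\ell=1,\dots,d$ in turn, we define $s$ on the variables of level $\ell$ so
that the following holds at the end of stage $\ell$.
\begin{description}
\item[$(E_\ell)$] Every $\ell$-tree has an $H^{\ell+1}$-realization that agrees
with $s$.
\end{description}
Since small trees are $d$-trees, $(E_d)$ proves the theorem.

At the start of stage $\ell$, the assignment $s$ is defined on the levels below
$\ell$. Let $t$ be an $\ell$-tree, and call a vertex \emph{pinned} if $s$ is
defined on its label. We show that some member of $Z(t)$ agrees with $s$. By
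Lemma~\ref{lem:extend} the set $Z(t)$ is non-empty, which is enough if no vertex
is pinned. Otherwise $\ell>1$. A non-empty set of at most $n$ pinned vertices
spans a small subtree. By $(E_{\ell-1})$, this subtree has an
$H^\ell$-realization that agrees with $s$. That is also an $M^\ell$-realization,
so it extends to a member of $Z(t)$ by Lemma~\ref{lem:extend}. By
Lemma~\ref{lem:BP}, some member of $Z(t)$ agrees with $s$ at all pinned
vertices.

Consequently the lists $\{s(y)\}$ for $y$ of level below $\ell$, and
$H_y^{\ell+1}$ for all other $y$, form a good family. Take a minimal good family
$L$ contained in it. For $x$ of level $\ell$, let $s(x)$ be the element of
$L_x$, which is unique by Lemma~\ref{lem:minimal}. Every $L$-realization now
agrees with $s$, so $(E_\ell)$ holds. \qed

\section{Full proof of Theorem~\ref{thm:main}(1)}\label{sec:full1}

\subsection{Proof of Proposition~\ref{prop:weight}}

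Consider a call $\Prune(\tau,\eta,\gamma)$. Let $e$ be a one-edge path from $x$
to $y$ labelled by $C$, and let $A+_Se\subseteq B$. Every pair
$(a,b)\in A\times\bar B$ violates $C$, or has $a\notin S_x$, or has
$b\notin S_y$. Therefore $\bx_A\cdot\by_{\bar B}\le\loss(C)+2N\tau$. For fixed
$\bg$, the probability over $\theta$ that $\Phi_x(A)>\Phi_y(B)$ is at most
$\max\{0,\phi_x(A)-\phi_y(B)\}/\gamma$. By Lemma~\ref{lem:key},
\[
 \Pr[\Phi_x(A)>\Phi_y(B)]\le\frac{2\loss(C)+4N\tau+\eta^2}{\gamma}.
\]
Each constraint has $O(1)$ triples $(e,A,B)$, so the call removes expected
weight $O((\alpha+\tau+\eta^2)/\gamma)$. We have
$\alpha=N\tau_{d+1}\le N\sigma^5\tau_\ell$ for $\ell\le d$. So in every call of
Steps~1 and~2, each of $\alpha$, $\tau$ and $\eta^2$ is $O(\sigma\gamma)$, and
the expected weight removed is $O(\sigma)$.

It remains to count the ties in Step~2. Let $x$ have level $\ell$, and let
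$A\ne B$ be subsets of $M_x^\ell=H_x^\ell$. Then
$\|\bx_A-\bx_B\|^2=\mu_x(A\triangle B)\ge\tau_\ell$. So $\phi_x(A)-\phi_x(B)$ is
Gaussian with standard deviation at least
$\eta\sqrt{\tau_\ell}=\sigma^2\tau_\ell$. A tie requires its absolute value to
be below $\gamma=\sigma^3\tau_\ell$, which has probability $O(\sigma)$. Hence
each constraint is removed because of a tie with probability $O(\sigma)$. \qed

\subsection{Proof of Proposition~\ref{prop:layered}}

\paragraph{Condition (T).}
Use the $\ell$th call of Step~1, where $S=H^{\ell+1}$ and $\eta=0$.
By~\eqref{eq:mono}, a path $p$ from $y$ to $y'$ in $\J'$ with at least one edge
satisfies
\begin{equation}\label{eq:drop}
 \mu_{y'}(A+_Sp)\ge\mu_y(A)-\gamma\qquad\text{for all }A\subseteq D_y .
\end{equation}
Let $v$ be an $x$-vertex of a small tree $t$. Condition (T) is trivial if $t$
has no edge, so assume that it has one, and root it at $v$. Call $v$ and the
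vertices of degree other than $2$ \emph{special}. There are at most $n$ leaves
and at most $n-2$ vertices of degree at least $3$, so the special vertices cut
$t$ into fewer than $2n$ paths, which we call \emph{segments}.

For each special $y$-vertex $u$ define, from the leaves upwards,
\[
 X_u=D_y\cap\bigcap_i\,(X_{u_i}+_Sp_i),\qquad\delta_u=1-\mu_y(X_u),
\]
where the $p_i$ are the segments that come up to $u$, and $u_i$ is the lower end
of $p_i$. Then $X_v$ is the set of values of $v$ in $S$-realizations of $t$.
By~\eqref{eq:drop} and the union bound, $\delta_u\le\sum_i(\delta_{u_i}+\gamma)$.
Each segment thus contributes at most $\gamma$ to $\delta_v$, and
$\delta_v<2n\gamma=\sigma^4\tau_\ell$. Every element of $M_x^\ell$ has measure
at least $\sigma^4\tau_\ell$, so it lies in $X_v$.

\paragraph{Condition (PQ).}
Use the $\ell$th call of Step~2, where $S=M^\ell$. Let $x,a,p,q$ be as in (PQ).
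The condition is trivial if $p+q$ has no edge. Otherwise some constraint on $x$
remains, so $\Phi_x$ is injective on the subsets of $S_x$. Consider the sequence
\[
 \{a\},\quad\{a\}+_Sp,\quad\{a\}+_S(p+q),\quad\{a\}+_S(p+q+p),\quad\dots
\]
of subsets of $S_x$. A step along a path without edges changes nothing, and
by~\eqref{eq:mono} no other step decreases $\Phi_x$. So the sequence is
eventually equal to a fixed set $F$, and $F+_Sp=F+_Sq=F$. For large $j$, the
path $w=j(p+q)+p$ therefore satisfies
\[
 (F\cup\{a\})+_Sw=F\qquad\text{and}\qquad F+_Sw\subseteq F\cup\{a\}.
\]
Applying~\eqref{eq:mono} to both gives $\Phi_x(F\cup\{a\})=\Phi_x(F)$. Hence
$a\in F=\{a\}+_Sw$. \qed

\section{Full proof of Theorem~\ref{thm:main}(2)}\label{sec:full2}

\subsection{A Gaussian estimate}

\begin{lemma}\label{lem:gauss}
Let $G_0,G_1,G_2$ be the inner products of $\bg$ with three fixed unit vectors.
For all real $c$ and all $\beta>0$,
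\[
 \Pr\bigl[\,|G_0-c|\le\beta(1+G_1^2+G_2^2)\,\bigr]=O(\beta).
\]
\end{lemma}

\begin{proof}
We may assume that $\bg\in\mathbb R^3$ and that $G_0$ is its first coordinate.
For an integer $j\ge1$, the points of the event with $j-1\le\|\bg\|<j$ lie in a
box with sides $2\beta(1+2j^2)$, $2j$ and $2j$. The density at these points is
at most $e^{-(j-1)^2/2}$. Summing over $j$ gives $O(\beta)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dd}}

Let $C=((x,y),R)$ and $\lambda=\loss(C)$. It is enough to fix $(a,b)\notin R$
and to show that the event that $s(x)=a$ and $s(y)=b$ has probability
$O(\eta+\lambda/\eta)$.

Suppose first that $\mu_x(a)<1/(2d)$. Some $a^*$ has $\mu_x(a^*)\ge1/d$, and
$s(x)=a$ requires $\eta\,\bg\cdot(\bx_a-\bx_{a^*})\ge1/(2d)$. Since
$\|\bx_a-\bx_{a^*}\|\le1$, Markov's inequality bounds the probability of this by
$2d\eta$. The same argument applies to $b$, so we may assume that
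$\mu_x(a),\mu_y(b)\ge1/(2d)$.

If $a\notin\pr_1R$ or $b\notin\pr_2R$, then $\lambda\ge1/(2d)$, and the bound is
trivial because $\eta\le1$. So let $(a,b'),(a',b)\in R$. Then $b'$ is the only
partner of $a$ in $R$. Indeed, if $(a,b'')\in R$ with $b''\ne b'$, then
$b,b',b''$ are distinct, and the dual discriminator applied to
$(a',b),(a,b'),(a,b'')$ gives $(a,b)\in R$. In the same way, $a'$ is the only
partner of $b$. Therefore
\[
 \bx_a\cdot\by_{D\setminus\{b'\}}\le\lambda\qquad\text{and}\qquad
 \by_b\cdot\bx_{D\setminus\{a'\}}\le\lambda .
\]
If $s(x)=a$ and $s(y)=b$, then $\phi_x(a)\ge\phi_x(a')$ and
$\phi_y(b)\ge\phi_y(b')$. Two applications of Lemma~\ref{lem:key} give
\begin{align*}
 0\le\phi_x(a)-\phi_x(a')
 &\le\bigl(\phi_x(a)-\phi_y(b')\bigr)+\bigl(\phi_y(b)-\phi_x(a')\bigr)\\
 &\le4\lambda+\eta^2(G_1^2+G_2^2).
\end{align*}
Since $a'\ne a$, the number $\rho=\|\bx_a-\bx_{a'}\|$ is at least
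$1/\sqrt{2d}$. Put $G_0=\bg\cdot(\bx_a-\bx_{a'})/\rho$. Then
$\phi_x(a)-\phi_x(a')=\eta\rho\,(G_0-c)$ for a number $c$ that does not depend
on $\bg$. Lemma~\ref{lem:gauss} with $\beta=(4\lambda+\eta^2)/(\eta\rho)$ bounds
the probability by $O(\eta+\lambda/\eta)$. \qed

\section{Conclusion}

Both parts of the theorem of~\cite{Source} rest on one inequality for perturbed
SDP weights. The general NU case needs in addition only a short absorption
argument, and its exponent depends neither on the arities of the relations nor
on the arity of the NU operation.

We have not tracked the constants hidden in the $O$-notation. For instances
built from disjunction, permutation and unary constraints, the analysis
in~\cite{Source} gives $O(\sqrt{\eps\log|D|})$ with an absolute constant. That
refinement is not part of the theorem, and our proof does not recover it. Two
questions raised in~\cite{Source} are also left open here: whether $k$ must grow
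with $|D|$, and whether the weaker condition $\mathrm{SD}(\vee)$ already gives
polynomial loss.

\end{document}
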